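\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}

\usepackage{tikz,xcolor}
\title{The Homotopic Kuratowski Theorem by Edge Contraction}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}

\authorrunning{Claude}
\Copyright{Claude}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
Dubois recently showed that a map from a graph to a compact orientable surface is homotopic to an embedding as soon as this holds on every subgraph with at most $72$ vertices of degree other than two. We give a simpler proof, which also lowers $72$ to $24$. Like Thomassen's proof of Kuratowski's theorem, it contracts an edge, embeds the smaller graph, and splits the new vertex. The splitting is governed by the cyclic order around this one vertex, and we show that this order can be read from small subgraphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

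An \emph{untangling} of a map $f$ from a graph $G$ to a surface $S$ is an embedding homotopic to $f$. If there is one, then $f$ \emph{can be untangled}. Dubois~\cite{Dubois} proved that on a compact orientable surface, of any genus, the absence of an untangling is always visible on a subgraph with at most $72$ \emph{topological} vertices, that is, vertices of degree other than two. We give a simpler proof, with a smaller constant:

\begin{theorem}\label{thm:main}
Let $f$ be a map from a finite graph $G$ to a compact orientable surface $S$, with or without boundary. If $f$ has no untangling, then its restriction to some subgraph with at most $24$ topological vertices has none.
\end{theorem}

The proof is an induction on the number of vertices. Beyond textbook facts on surfaces, it relies on the classical theorems of Kuratowski and Menger, and on the fact that simple closed curves are not proper powers. No result of~\cite{Dubois} is assumed. An example given there shows that the constant cannot be less than $8$.

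\subsection{Related works}

Without the homotopy constraint, each surface has finitely many minimal forbidden subgraphs, up to subdivision~\cite{RobertsonSeymour}, but their size depends on the surface. Untangling was introduced for graphs by Colin de Verdi\`ere, Despr\'e, and Dubois~\cite{CDD}, who gave a polynomial-time algorithm.

The only earlier proof of a bound that we know is that of Dubois~\cite{Dubois}. It contracts a whole spanning forest, and uses a lemma of~\cite{CDD} on weak embeddings to reach a planarity problem with order constraints. It then constructs a special depth-first tree, splits the problem into a rigid skeleton and problems in disks, and lifts Mohar's disk obstructions~\cite{MoharDisk} back to $G$. Maps with cyclic image in $\pi_1(S)$ require a second argument, a case analysis over the $3$-connected components. We keep from~\cite{Dubois} the idea of separating a rigid part from problems in disks, and the case of graphs with only loops, which goes back to~\cite{CDD}. Contracting one edge at a time makes the weak embeddings, the depth-first trees, Mohar's theorem, and the second argument unnecessary.

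Contracting an edge and splitting it back is the scheme of Thomassen's~\cite{Thomassen} and Makarychev's~\cite{Makarychev} proofs of Kuratowski's theorem. Our other tools are equivariant forms of classical ones: Whitney's uniqueness of embeddings~\cite{Whitney}, the construction of $3$-connected graphs path by path, by Barnette and Gr\"unbaum~\cite{BarnetteGrunbaum}, and Perfect's rerouting of fans~\cite{Perfect}. Measuring connectivity in the universal cover is customary for embedded graphs~\cite{MoharPackings}.

\subsection{Overview}

The map $f$ restricts to the subgraphs of $G$. If $e$ is an edge that is not a loop, then $G\to G/e$ is a homotopy equivalence, so $f$ also induces a map on $G/e$, up to homotopy. We leave these maps implicit, and speak of untangling graphs. Shrinking $e$ in an untangling of $G$ gives one of $G/e$. By \emph{rank} we mean cycle rank, and we call $G$ \emph{unobstructed} if all its subgraphs of rank at most $13$ can be untangled. Our inductive step is:

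\begin{proposition}[Section~\ref{sec:split}]\label{prop:split}
Let $G$ be unobstructed, and let $e$ be a non-loop edge with an end on a non-contractible cycle. If $G/e$ can be untangled, then so can $G$.
\end{proposition}

Here is the idea. Let $v$ be the vertex obtained by contracting $e=xy$, and color the half-edges at $v$ red or blue according to whether they come from $x$ or from $y$. We need an untangling of $G/e$ in which the red ones are consecutive. In the universal cover, the edges at a lift of $v$ fall into \emph{bundles}, finite pieces attached to the rest of the graph at two vertices. Section~\ref{sec:rigid} shows that the cyclic order of any $k$ bundles is forced, up to reversal, by a subgraph of rank at most $2k+1$. So the colors cannot alternate between bundles. It remains to redraw each bundle, which is an ordinary planarity problem.

The induction starts from the following lemma of~\cite{Dubois}, which we prove again for completeness.

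\begin{lemma}[Appendix~\ref{app:loops}]\label{lem:loops}
Let $L$ be a graph all of whose edges are loops. If all its subgraphs with at most four edges can be untangled, then so can $L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $S$ is connected, and that it is not the sphere, where Kuratowski's theorem applies. We show by induction on the number of vertices that every unobstructed graph $G$ can be untangled. If a component of $G$ has only contractible cycles, then it is planar (Lemma~\ref{lem:planar}), and we draw it in a small disk that misses an untangling of the other components. If all edges are loops, Lemma~\ref{lem:loops} applies. Otherwise, some component has at least two vertices and a non-contractible cycle, so some non-loop edge $e$ has an end on this cycle. Every subgraph of $G/e$ is a subgraph of $G$, or is obtained from one of the same rank by contracting $e$. So $G/e$ is unobstructed, and can be untangled by induction. Proposition~\ref{prop:split} completes the induction.

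Thus, if $G$ cannot be untangled, some subgraph $G'$ of rank at most $13$ cannot be either. Take $G'$ minimal. It has minimum degree at least two, since a vertex of smaller degree can be added to any untangling of the rest. So its number of topological vertices is at most $\sum_u(\deg u-2)=2(|E(G')|-|V(G')|)\le24$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Diestel} for graphs and to~\cite{FarbMargalit} for surfaces. Loops and parallel edges are allowed. The rank of a finite graph with $c$ components is $|E|-|V|+c$. The \emph{neighbors} of a set of vertices are the vertices outside it that are adjacent to it. Subtracting a subgraph means deleting its vertices. A \emph{ray} is a one-way infinite path, and a \emph{line} is a two-way infinite path. By Menger's theorem and K\"onig's lemma, two vertices of a locally finite graph start disjoint rays, unless a single vertex meets all the rays that start from them. By Kuratowski's theorem~\cite{Kuratowski}, a finite non-planar graph contains a subdivision of $K_5$ or $K_{3,3}$. Such a \emph{Kuratowski subgraph} is $2$-connected and has rank at most six.

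From now on, $S$ is connected and is not the sphere. We take maps into its interior, and embeddings piecewise smooth. The universal cover $\tilde S$ of the interior is a plane. The group $\pi=\pi_1(S)$ acts on it, and is torsion-free.

\begin{lemma}[{Epstein~\cite[Theorem~4.2]{Epstein}}]\label{lem:epstein}
If $g\in\pi$ is non-trivial and $k\ge2$, then no simple closed curve on $S$ represents $g^k$.
\end{lemma}

The \emph{cover} $\tilde G$ of $G$ consists of the pairs $(p,s)\in G\times\tilde S$ such that $s$ lies over $f(p)$. It is a locally finite graph, possibly disconnected, on which $\pi$ acts freely with quotient $G$. Images under $\pi$ are called \emph{translates}. No $g\ne1$ preserves a finite non-empty subgraph, and a non-contractible cycle lifts to disjoint lines. As $\tilde S$ is contractible, all equivariant maps $\tilde G\to\tilde S$ are equivariantly homotopic. So untangling $G$ amounts to embedding $\tilde G$ equivariantly in $\tilde S$. In such an embedding, a compact set meets finitely many edges, so rays go to infinity. Whenever we modify a cover, we do the same to all translates.

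\begin{lemma}\label{lem:planar}
Let $G$ be unobstructed, and let $F$ be a finite subgraph of $\tilde G$ whose projection to $G$ identifies at most two pairs of vertices. Then $F$ is planar.
\end{lemma}

\begin{proof}
A Kuratowski subgraph of $F$ would project to a graph of rank at most eight, whose cover embeds in the plane.
\end{proof}

\section{Small subgraphs fix the cyclic order at a vertex}\label{sec:rigid}

Fix a finite connected graph $H$ mapped to $S$, and a vertex $v$ on a non-contractible cycle of $H$. The lifts of $v$ are the \emph{terminals}, and $o$ denotes one of them. The notions below apply equally to the connected subgraphs of $H$ that have a non-contractible cycle through $v$.

\subsection{Bundles}

A \emph{pocket} is a connected set of non-terminal vertices of $\tilde H$ with at most two neighbors. Each vertex of a pocket is within distance $|V(H)|$ of a terminal, hence of one of these neighbors, so pockets are finite. A vertex is \emph{anchored} if it lies in no pocket, that is, if it remains joined to a terminal when any two other vertices are deleted. By Menger's theorem, a non-terminal vertex is anchored if and only if it starts three otherwise disjoint paths to terminals.

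\begin{lemma}\label{lem:pockets}
Each component of the graph induced by the non-anchored vertices is a pocket.
\end{lemma}

\begin{proof}
An increasing union of pockets is a pocket, and so is finite. Hence each non-anchored vertex lies in a maximal pocket $X$. Assume that a neighbor $p$ of $X$ lies in a pocket $Y$. By maximality $X\not\subseteq Y$, so $X$ contains a neighbor of $Y$. Then $X\cup Y$ has at most $1+1$ neighbors, and is a larger pocket. So the neighbors of $X$ are anchored.
\end{proof}

A \emph{bridge} is such a component with its incident edges, or an edge with anchored ends. It contains one or two anchored vertices, its \emph{tips}. A \emph{bundle} is the union of all bridges with the same two distinct tips. Each edge of a bundle at a tip starts a path of the bundle to the other tip. Distinct bundles share only tips. So a bundle, being finite, projects injectively to $H$, except that its tips may be identified.

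To \emph{reduce} $H$, delete the bridges with one tip, and replace each bundle by one of its paths from tip to tip. A path between anchored vertices crosses bundles from tip to tip, and can be rerouted along the chosen paths. So the anchored vertices do not change, and $v$ remains on a non-contractible cycle. The resulting graph $K$ is \emph{reduced}: $\tilde K$ is the union of its bundles, and these are paths, which we call \emph{segments}. No two segments have the same ends. Moreover:
\begin{quote}
$(\ast)$ If $\sigma$ is a segment or the vertex $o$, then every component of $\tilde K-\sigma$ contains a terminal.
\end{quote}
Indeed, each vertex off $\sigma$ is joined, along a segment, to an anchored vertex off $\sigma$, which has a path to a terminal avoiding the ends of $\sigma$.

\subsection{Ears}

\begin{lemma}\label{lem:ear}
Let $K\subseteq H$, and let $P$ be a path of $\tilde H$ from $a$ to $b\ne a$ that meets $\tilde K$ exactly in its ends. We can enlarge $K$, increasing its rank by at most one, so that its cover gains a path that starts with the first edge of $P$, has no inner vertex in $\tilde K$, and ends at $b$ or at a translate $ga\ne a$.
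\end{lemma}

\begin{proof}
If the inner vertices of $P$ have distinct projections, add the projection of $P$. Otherwise, let $gz$ be the first inner vertex that is a translate of an earlier one $z$, and add the projection of $P$ up to $gz$. The required path follows $P$ up to $gz$, and then $gP$ backward to $ga$.
\end{proof}

We call this \emph{adding an ear} along $P$.

\begin{lemma}\label{lem:small}
Let $H$ be reduced. Any $k$ segments of $\tilde H$ at $o$ lie in the cover of a reduced subgraph of rank at most $2k+1$.
\end{lemma}

\begin{proof}
Suppress the inner vertices of all segments. Then every vertex of $\tilde H$ is anchored, $\tilde H$ has no parallel edges, and we are given $k$ edges at $o$. Let $M$ be their projection. We construct a reduced $K\subseteq H$ in which the ends of these edges are anchored, such that $K\cup M$ has rank at most $2k+1$. This suffices: the lifts of the edges of $M$ then lie in distinct bundles of $K\cup M$, so we can keep them all when reducing $K\cup M$.

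For $k=0$, take a non-contractible cycle through $v$. Now assume that $K$ has been constructed for all the given edges but one, $h=ou$. We add at most two ears.

\emph{Inserting $h$.} If $h$ is not in $\tilde K$, extend it to a path of $\tilde H$ from $o$ to another terminal, cut this path at its first return to $\tilde K$, and add an ear along it. By $(\ast)$, the edge $h$ now starts a path from $o$ to another terminal, so it lies in a bundle. Reduce, keeping $h$, and call the result $K$ again. Let $\sigma$ be the segment of $\tilde K$ that starts with $h$, and $q$ its other end. If $q=u$, we are done. So assume that $u$ is an inner vertex of $\sigma$.

\emph{Rerouting $\sigma$.} As $u$ is anchored in $H$, the graph $\tilde H-o$ has paths $P_1,P_2$ from $u$ to terminals that share only $u$. Call a component of $\tilde H-\sigma$ \emph{open} if it contains a terminal, and \emph{closed} otherwise. Stop each $P_i$ as soon as it reaches $q$ or is about to enter an open component. Let $z$ be the last vertex of $\sigma$ that lies on $P_1\cup P_2$, say on $P_1$. Let $\sigma'$ follow $h$, then $P_1$ up to $z$, then $\sigma$ up to $q$. This path avoids the open components, and meets $P_2$ only in $u$. In particular, $P_2$ does not end at $q$. So it extends, through an open component, to a path $P$ from $u$ to a terminal that meets $\sigma'$ only in $u$.

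Let $W$ consist of the inner vertices of $\sigma$ and of the closed components adjacent to them. It contains the inner vertices of $\sigma'$. By $(\ast)$, the closed components avoid $\tilde K$, so they are components of $\tilde H-\tilde K$ with all their neighbors on $\sigma$. For $g\ne1$, no inner vertex of $g\sigma$ is on $\sigma$, so $W\cap gW=\emptyset$. Hence the translates of $\sigma'$ are internally disjoint from each other, and from the segments that are not translates of $\sigma$. Replace $\sigma$ by $\sigma'$. Then $K$ remains reduced, with the same rank and the same anchored vertices. The other edges of $M$ are not affected, as their ends are anchored.

\emph{Anchoring $u$.} Cut $P$ at its first return to the new $\tilde K$, and add an ear along it. This joins $u$ to $\tilde K-\sigma'$, hence to a terminal by $(\ast)$, while avoiding $\sigma'-u$. With the two halves of $\sigma'$, we have three otherwise disjoint paths from $u$ to anchored vertices. Deleting two vertices other than $u$ spares one of these paths, so $u$ is anchored. A last reduction gives the required graph.
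\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:lines}
If $K$ is reduced, then any two edges of $\tilde K$ at $o$ lie on a common line.
\end{lemma}

\begin{proof}
Their segments end at two distinct anchored vertices. If these start disjoint rays in $\tilde K-o$, we are done. Otherwise, for some vertex $w$, one of them lies in a finite component $X$ of $\tilde K-\{o,w\}$. As it is anchored, $X$ contains a terminal. We show that $v$ then has degree two, so that both edges lie on a lift of a non-contractible cycle $C$ through $v$.

The lift of $C$ through any terminal of $X$ leaves $X$ through $o$ in one direction, and through $w$ in the other. So the terminals of $X$ all lie on the lift $\ell$ of $C$ through $o$, between $o$ and $w$. Let $c\in\pi$ shift $\ell$ by one period, from $o$ toward $w$. Then $co\in X$ and $w\in cX$. Hence $o$ is the only neighbor of
\[
Y=X\cup cX\cup c^2X\cup\cdots,
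\]
and the terminals of $Y$ are the $c^io$ with $i\ge1$. The set $Z=Y\setminus(cY\cup\{co\})$ has no terminal, and no neighbor other than $o$ and $co$, so it has no anchored vertex. All neighbors of $co$ lie in $\{o\}\cup Z\cup cZ\cup\{c^2o\}$. So each segment from $co$ ends at $o$ or at $c^2o$, and there are only two.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $K$ is reduced, then all untanglings of $K$ induce the same cyclic order on the edges at $o$, up to reversal.
\end{lemma}

\begin{proof}
Let $\phi,\psi$ be equivariant embeddings of $\tilde K$, and let $h_1,\dots,h_d$ be the edges at $o$, in their order in $\phi$. We may assume that $d\ge4$. By symmetry, it suffices to show that $h_1$ and $h_2$ are consecutive in $\psi$. For that, it suffices that they do not separate $h_i$ from $h_{i+1}$ in $\psi$, for $3\le i<d$. Let $W$ and $W'$ be the facial walks of $\phi$ through the corners $h_1h_2$ and $h_ih_{i+1}$. Each is closed or two-way infinite.

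The corners at $o$ lie in distinct faces of $\phi$. Otherwise, some simple closed curve meeting $\tilde K$ only in $o$ would enclose an edge at $o$, which could not start a ray, contrary to Lemma~\ref{lem:lines}. So $W$ and $W'$ each visit $o$ once. They share no other vertex $w$. Otherwise, some simple closed curve through their two faces would meet $\tilde K$ only in $o$ and $w$, and would have at least two edges at $o$ on each side. No line could contain two of the inner ones.

So, in each embedding, $W$ and $W'$ meet exactly once, and in $\phi$ they do not cross. Consider an equivariant homotopy from $\phi$ to $\psi$. If only finitely many pairs of an edge of $W$ and an edge of $W'$ meet during the homotopy, then the parity of the number of crossings is preserved. Then $W$ and $W'$ do not cross in $\psi$, as desired.

It remains to check this finiteness. By compactness, the pairs of edges of $\tilde K$ that ever meet form finitely many $\pi$-orbits. This settles the case where $W$ or $W'$ is closed. Otherwise, they are periodic, under some $g$ and $g'$ in $\pi$, since they lift facial walks of $K$. If infinitely many pairs meet, then two of them have the form $(a,a')$ and $(g^ma,g'^na')$ and lie in the same $\pi$-orbit. As the action is free, $g^m=g'^n\ne1$. Then $g^mo$ is a second common vertex of $W$ and $W'$, a contradiction.
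\end{proof}

\section{A contracted edge can be restored}\label{sec:split}

We now prove Proposition~\ref{prop:split}. Let $e=xy$ be contracted to $v$, and let $H$ be the component of $G/e$ containing $v$. A non-contractible cycle through an end of $e$ becomes one or two cycles through $v$, one of which is non-contractible. So Section~\ref{sec:rigid} applies. Let $\tilde e=\tilde x\tilde y$ be the lift of $e$ contracted to $o$. A half-edge at a terminal is \emph{red} if it comes from $x$, and \emph{blue} if it comes from $y$.

A bridge whose only tip is $o$ forms with $\tilde e$ a subgraph of $\tilde G$ that projects injectively. It is planar by Lemma~\ref{lem:planar}, so it can be drawn in a thin disk along $\tilde e$ in any untangling of the rest of $G$. We therefore delete these bridges from $G$. Then every edge at $o$ lies in a bundle with tip $o$, and there are at least two such bundles, as $o$ lies on a line. A bundle is \emph{mixed} at a terminal if it has both colors there. When no terminal is specified, we mean $o$.

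Fix an untangling $\phi$ of $G/e$, and a reduction $H^\circ$ of $H$. Each bundle at $o$ contains one segment of $\tilde H^\circ$. We order these bundles cyclically as $\phi$ orders their segments.

\subsection{Colors}

Given $k\ge2$ bundles at $o$, let $K\subseteq H^\circ$ be obtained by applying Lemma~\ref{lem:small} to their segments. To \emph{double} a mixed one among them, add a path of that bundle leaving $o$ with the color that its segment lacks, up to the first vertex already present. The graph $K$ with $m$ bundles doubled is a \emph{sample} of the $k$ bundles. It has rank at most $2k+1+m$. In its cover, each edge at $o$ in one of the $k$ bundles starts a path of that bundle to its other tip. By Lemma~\ref{lem:lines}, any two of the $k$ segments lie on a line of $\tilde K$. Hence:
\begin{quote}
$(\ast\ast)$ Let $B$ be one of the $k$ bundles, with tips $o$ and $w$. In the cover of the sample, $w$ starts a ray meeting $B$ only in $w$, and each edge at $o$ in another of the $k$ bundles starts a ray meeting $B$ only in $o$.
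\end{quote}

\begin{lemma}\label{lem:colors}
One can read each mixed bundle as red--blue or as blue--red so that the color changes at most twice around the cyclic order of the bundles at $o$.
\end{lemma}

\begin{proof}
It suffices to exclude three mixed bundles, and four bundles that contain, in cyclic order, a red, a blue, a red, and a blue edge at $o$. Indeed, if two bundles are mixed, the two intervals between them are then monochromatic, with no common color. If one is mixed, the other bundles, read from it, change color at most once. If none is, the claim is immediate.

So assume that there are such three or four bundles, and take a sample of them with all the mixed ones doubled. It has rank at most $13$, so the subgraph of $G$ obtained from it by restoring $e$ can be untangled. Shrinking $e$ gives an untangling of the sample in which the color changes at most twice around $o$.

Consider only the edges at $o$ that lie in the chosen bundles. Any two of them in the same bundle lie on a cycle of that bundle, and by $(\ast\ast)$ the edges of the other bundles lie outside this cycle. So each bundle occupies an interval around $o$. By Lemma~\ref{lem:rigid} applied to $K$, these intervals come in the order given by $\phi$, up to reversal. Hence the color changes at least three times, a contradiction.
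\end{proof}

\subsection{Patches}

The \emph{patch} $\hat B$ of a bundle $B$ at $o$ is the subgraph of $\tilde G$ formed by the edges of $B$, and by the lift of $e$ at each tip where $B$ is mixed. Its \emph{gates} are its vertices incident with other edges of $\tilde G$ (Figure~\ref{fig:patches}). A tip where $B$ is not mixed gives one gate. A tip where $B$ is mixed gives one gate for each color that occurs there in another bundle. If $B$ is mixed at both its tips $o$ and $go$, then $B$ and $g^{-1}B$ are both mixed at $o$, so there are four gates. In all other cases, there are at most three.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  vtx/.style={circle,fill,inner sep=1.1pt},
  pat/.style={fill=gray!15,draw=gray},
  lbl/.style={font=\scriptsize}]
\begin{scope}
  \draw[pat] (-0.6,0)--(0,1.3)--(0.6,0)--(0,-1.3)--cycle;
  \node[vtx] at (0,1.3) {}; \node[vtx] at (0,-1.3) {};
  \node at (0,-1.8) {(a)};
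\end{scope}
\begin{scope}[xshift=5.6cm]
  \draw[pat] (-0.6,-1.3) rectangle (0.6,1.3);
  \draw[very thick] (-0.6,1.3)--(0.6,1.3) (-0.6,-1.3)--(0.6,-1.3);
  \foreach \a in {-0.6,0.6} \foreach \b in {-1.3,1.3} \node[vtx] at (\a,\b) {};
  \node[lbl,left] at (-0.6,1.3) {$g\tilde x$};
  \node[lbl,right] at (0.6,1.3) {$g\tilde y$};
  \node at (0,-1.8) {(b)};
\end{scope}
\foreach \s in {0,5.6} {
\begin{scope}[xshift=\s cm]
  \draw[pat] (-0.6,0) to[bend left=18] (-2,0.6) to[bend left=18] (-0.6,0);
  \draw[pat] (-0.6,0) to[bend left=18] (-2,-0.6) to[bend left=18] (-0.6,0);
  \draw[pat] (0.6,0) to[bend left=18] (2,0) to[bend left=18] (0.6,0);
  \draw[very thick] (-0.6,0)--(0.6,0);
  \foreach \a/\b in {-0.6/0,0.6/0,-2/0.6,-2/-0.6,2/0} \node[vtx] at (\a,\b) {};
  \node[lbl] at (-0.35,0.18) {$\tilde x$};
  \node[lbl] at (0.35,0.18) {$\tilde y$};
\end{scope}}
\end{tikzpicture}
\caption{The patches around $\tilde e$. The two mixed ones have three gates each in (a). In (b), they have four, and are translates of each other.}
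\label{fig:patches}
\end{figure}

\begin{lemma}\label{lem:patch}
Each patch can be drawn without crossings in a disk with its gates on the boundary. If it has four gates, they can be placed in the order $\tilde x,\tilde y,g\tilde y,g\tilde x$.
\end{lemma}

\begin{proof}
Add to $\hat B$ an apex adjacent to the gates, and assume that the result has a Kuratowski subgraph $J$. By Lemma~\ref{lem:planar}, $J$ contains the apex. Deleting it leaves a connected graph $J_0$ of rank at most five. We find a graph $F$ containing the gates, with $J_0\subseteq F\subseteq\hat B$, and a subgraph $G'\subseteq G$ of rank at most $13$, such that $\tilde G'$ contains $F$ and, from each gate, a ray otherwise disjoint from $F$. In an untangling of $G'$, all gates then lie on the unbounded face of $F$. So $J$ is planar, a contradiction.

\emph{At most three gates.} Up to a translation, $B$ is not mixed at its tip other than $o$. If another bundle at $o$ is mixed, take a sample of it and $B$, doubling only the former. Otherwise, take a sample, without doubling, of $B$ and of one other bundle for each color that occurs at $o$ outside $B$. In both cases, the sample has rank at most seven. Add $\tilde e$ to $J_0$ if $\tilde e$ lies in $\hat B$, and extend the result to a connected spanning subgraph $F$ of $\hat B$ of rank at most six. Obtain $G'$ from the sample by restoring $e$ and replacing the segment in $B$ by $F$. It has rank at most $7+6$. The rays of $(\ast\ast)$, rerouted through translates of $F$ and of $\tilde e$, give the required ray from each gate.

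\emph{Four gates.} Start with $F=J_0\cup\tilde e\cup g\tilde e$. As $J$ is $2$-connected, for each gate $z$, every component of $F-z$ contains a gate. This remains true when we add to $F$ a path between two of its vertices. The three gates other than $z$ include both ends of $\tilde e$ or of $g\tilde e$, so $F-z$ has at most two components. They are joined in $\hat B-z$, as $B$ is mixed at both tips. So, after adding at most one path for each gate $z$, meeting $F$ only in its ends, all four graphs $F-z$ are connected. Now $F$ has rank at most $5+2+4$, and its projection $G'$ has rank at most $12$. Each of $g\tilde x$ and $g\tilde y$ starts a ray in $gF\cup g^2F\cup\cdots$ that avoids the other. The same holds for $\tilde x$ and $\tilde y$ in $g^{-1}F\cup g^{-2}F\cup\cdots$.

So $\hat B$ with its apex is planar, which gives the drawing in a disk. Assume that there are four gates, not in the stated order. As $\tilde e$ and $g\tilde e$ do not cross, the order is $\tilde x,\tilde y,g\tilde x,g\tilde y$, up to reversal. Two disjoint paths of $\hat B$ from $\tilde e$ to $g\tilde e$ would then join $\tilde x$ to $g\tilde y$, and $\tilde y$ to $g\tilde x$. They would project to a cycle representing $g^2$, which cannot be untangled by Lemma~\ref{lem:epstein}. So one vertex separates $\tilde e$ from $g\tilde e$ in $\hat B$. It is not a gate, as $B$ is mixed at both tips. Flipping the side of $\tilde e$ about this vertex and the apex corrects the order.
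\end{proof}

\subsection{Proof of Proposition~\ref{prop:split}}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
In $\phi$, erase each bundle at $o$ except for its segment, and thicken this segment into a thin disk with the two tips on its boundary. The rest of $\phi$ will not change.

Assume first that some mixed bundle has only one gate at $o$, say $\tilde x$. Then the other bundles at $o$ are red, and every patch has two gates. Place $x$ at $v$, and draw each patch in its disk by Lemma~\ref{lem:patch}. The vertex $y$ and the edge $e$ are drawn with the mixed patch.

Otherwise, consider a small disk $D$ around $v$, outside which the thin disks are bands attached to $\partial D$. By Lemma~\ref{lem:colors}, $\partial D$ splits into a red arc and a blue arc, such that each mixed band is attached across a common endpoint of the arcs, and each other band is attached to the arc of its color. Draw $e$ in $D$, with $x$ on the red side and $y$ on the blue side. Extend the red bands to $x$, the blue ones to $y$, and the mixed ones to both, as in Figure~\ref{fig:patches}. Each patch now has a disk with its gates on the boundary. A band mixed at both ends forms an annulus with $D$, as $S$ is orientable. So one of its sides runs from red to red, and its gates come in the order $\tilde x,\tilde y,g\tilde y,g\tilde x$. By Lemma~\ref{lem:patch}, we can draw each patch, minus its lifts of $e$, in its disk.

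In both cases, we obtain an equivariant embedding of $\tilde G$.
\end{proof}

\paragraph*{AI Statement}

The proofs and the text of this paper were produced by an AI system.

\appendix

\section{Four loops suffice}\label{app:loops}

The geodesic drawing below, and the way its defects give obstructions, come from~\cite{CDD} and~\cite[Appendix~A]{Dubois}.

\begin{proof}[Proof of Lemma~\ref{lem:loops}]
Delete the contractible loops. Among loops at one vertex that are homotopic as based loops, up to reversal, keep only one. Then delete the isolated vertices. All of these can be put back in any untangling of the rest. Now $\tilde L$ has no loops or parallel edges, and by Lemma~\ref{lem:epstein} no loop of $L$ represents a proper power. If $S$ is a disk, nothing remains.

Let $S$ be an annulus or a torus. Loops at distinct vertices can be made disjoint, so they have the same class, up to sign. Hence, if $L$ has several vertices, it has one loop at each, and we draw these loops in parallel. If $L$ has one vertex, it has at most three loops, and we are done. Indeed, by Euler's formula, an untangling of four loops would have at least three disk faces, each of length at least three, while their total length is at most eight.

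Otherwise, give the interior of $S$ a complete hyperbolic metric without cusps. Each non-trivial element of $\pi$ has an axis in $\tilde S=\mathbb H^2$. The stabilizer of an axis is cyclic, and distinct axes share no point at infinity. Choose a \emph{major} loop at each vertex. Call the lines lifting the major loops \emph{rails}, and the other edges of $\tilde L$ \emph{rungs}. Draw $\tilde L$ equivariantly, with each rail on the axis of its stabilizer, the vertices at distinct points, and the rungs geodesic. Each major loop generates the stabilizer of its axis. So distinct rails on one axis lift distinct major loops. Also, the rails at the two ends of a rung have distinct axes, since otherwise the rung would lift another generator, and be parallel to an edge of a rail.

An equivariant homotopy moves points by a bounded distance, and so preserves limit points at infinity. Therefore:
\begin{quote}
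$(\dagger)$ Two disjoint lines of $\tilde L$ that together project to at most four loops cannot have four distinct, alternating limit points.
\end{quote}
In particular, the axes of the rails are pairwise equal or disjoint. If one of them met the interior of a rung, it would separate the axes at the two ends of the rung. Extending the rung by two half-rails would contradict $(\dagger)$.

It follows that two rungs cannot overlap, as they would have the same ends. They cannot cross either. Otherwise, extend each by two half-rails, choosing half-rails that point away from each other whenever two of the four ends lie on one axis. The two lines are drawn with a single common point, where they cross, contrary to $(\dagger)$.

So the drawing is injective, except that rails may share an axis. Let $R$ and $R'$ be two such rails. If $R$ had rungs on both sides, a line through two of them would contradict $(\dagger)$ together with $R'$. Assume that $R$ and $R'$ have rungs $pq$ and $p'q'$ on the same side, with $p\in R$ and $p'\in R'$. Extend them at $q$ and $q'$ by half-rails with disjoint drawings, and at $p$ and $p'$ by half-rails that point toward each other. The two lines project to distinct components of $L$, so they are disjoint, and their limit points alternate. This again contradicts $(\dagger)$.

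Thus, when several major loops share a closed geodesic, at most one has other loops attached on its left, at most one on its right, and none on both sides. Separate them into parallel curves, with the former leftmost and the latter rightmost. This untangles $L$.
\end{proof}

\end{document}
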